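\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\Eu}{\mathcal E}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[From holes to overcrowding]{From holes to overcrowding: uniform asymptotics for products of complex Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\NN(r)$ be the number of eigenvalues of modulus at most $r$ of a product of $n$ independent complex Gaussian matrices, in the limit of infinite matrix size. Akemann and Strahov found the leading term of $\log\Prob\{\NN(r)=0\}$ as $r\to\infty$, and that of $\log\Prob\{\NN(r)\ge m\}$ as $m\to\infty$. We determine the probabilities themselves. The main result is one explicit formula for $\Prob\{\NN(r)=m\}$ whose relative error tends to zero as $r\to\infty$, uniformly in all $m\ge0$. It covers holes, typical fluctuations, every scale of large deviations, and arbitrarily strong overcrowding. To our knowledge it is new already for the Ginibre ensemble ($n=1$). We also obtain the hole probability with its constant factor, uniformly in the matrix size, and the overcrowding probability of a fixed disk with relative error $O(1/m)$. The results hold for products of induced Ginibre matrices as well.
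\end{abstract}
\maketitle

\section{Introduction}
Products of complex Gaussian matrices are among the few non-Hermitian models whose spectrum is known exactly. Akemann and Burda \cite{AB} showed that the eigenvalues of a product of $n$ such matrices form a determinantal process, which for $n=1$ is the Ginibre ensemble. The book by Byun and Forrester \cite{BF} surveys these models and their applications. We study the number $\NN(r)$ of points of the infinite process in the disk $|z|\le r$. Its typical size is $r^{2/n}$.

Akemann and Strahov \cite{AS} proved that
\begin{equation}\label{AS}
\begin{aligned}
\log\Prob\{\NN(r)=0\}&\sim-\tfrac n4\,r^{4/n}&&(r\to\infty),\\
\log\Prob\{\NN(r)\ge m\}&\sim-\tfrac n2\,m^2\log m&&(m\to\infty,\ r\text{ fixed}).
\end{aligned}
\end{equation}
For $n=1$ the second relation is due to Krishnapur \cite{Kr}. Akemann, Ipsen and Strahov \cite{AIS} extended this analysis to induced and quaternionic matrices. For $n=2$, further terms for the hole probability were studied by Akemann, Phillips and Shifrin \cite{APS}.

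Much more is known for a single matrix. Jancovici, Lebowitz and Manificat \cite{JLM} predicted the logarithmic order of a deviation of $\NN(r)$ of size $r^\gamma$, with different laws for $\gamma<1$, $1<\gamma<2$ and $\gamma>2$. Shirai \cite{Sh} treated $\gamma=2$, and Fenzl and Lambert \cite{FL} proved the three laws. For large $r$, asymptotics with relative error $o(1)$ have been obtained in three separate regimes.
\begin{itemize}
\item \emph{Holes.} Forrester \cite{Fo} found the first four terms of the logarithm. Charlier \cite{Ch} reached the constant term, for all Mittag-Leffler weights $|z|^{2\alpha}e^{-|z|^{2b}}$. Other radial potentials are treated by Allard, Forrester, Lahiry and Shen \cite{AFLS} and by Noda \cite{No}.
\item \emph{Deviations of size $O(r)$.} Fenzl and Lambert \cite{FL} proved precise tail estimates, for a general class of rotation-invariant processes. The rate function appears also in \cite{JLM,La}.
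\item \emph{Deviations proportional to $r^2$.} Kopelevitch \cite{Ko} showed that Euler's generating function for partitions enters the constant factor.
\end{itemize}
These sharp results do not cover $1<\gamma<2$ or $\gamma>2$, nor the passage between the regimes.

In this article we find $\Prob\{\NN(r)=m\}$ up to a factor $1+o(1)$ with no restriction on $m$, for every fixed $n$ (Theorem \ref{ThmMain}). We also replace both relations in \eqref{AS} by expansions with vanishing remainder (Theorems \ref{ThmHole} and \ref{ThmOver}).

As in \cite{AS}, we start from the independence of the moduli, which goes back to Kostlan \cite{Kos}. Near the mean we use exponential tilting and Fourier inversion, the classical method that also underlies \cite{FL}. Far from the mean we encode configurations by partitions, as in \cite{Ko}. The additional ingredients are an expansion of the laws of the moduli whose error is summable over all indices, and a localization estimate valid for every $m$. With these, both methods extend to $|m-r^{2/n}|\asymp r^{3/(2n)}$, where they can be matched.

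Section \ref{SecModel} describes the ensembles and Section \ref{SecResults} contains the theorems. Section \ref{SecModuli} gives the estimates for the moduli, and the last three sections prove the theorems in turn.

\section{Products of induced Ginibre matrices}\label{SecModel}
Fix $n\ge1$ and real numbers $\nu_1,\dots,\nu_n\ge0$. Let $X_1,\dots,X_n$ be independent complex $N\times N$ matrices, where $X_j$ has density proportional to $\det(X^*X)^{\nu_j}e^{-\operatorname{Tr}X^*X}$. The case of \cite{AS} is $\nu_1=\dots=\nu_n=0$. Let $w(t)=G^{n,0}_{0,n}(t\,|\,\nu_1,\dots,\nu_n)$ be the Meijer $G$-function with Mellin transform
\begin{equation}\label{Mellin}
\int_0^\infty t^{a-1}w(t)\,dt=\Gamma_\nu(a):=\prod_{j=1}^n\Gamma(a+\nu_j),\qquad a>0.
\end{equation}
The eigenvalues of $X_1\cdots X_n$ are determinantal, with kernel $\sum_{k=1}^N(z\bar\xi)^{k-1}/\Gamma_\nu(k)$ and background measure $\pi^{-1}w(|z|^2)\,d^2z$; see \cite{AB,AIS}. Taking $N=\infty$ defines the infinite ensemble. We write $\NN(r;N)$ for the number of points in $|z|\le r$, and $\NN(r)=\NN(r;\infty)$.

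We use two known facts. First, the set of squared moduli has the law of $\{Y_k\}_{k\le N}$, where the $Y_k$ are independent and $Y_k$ has density $t^{k-1}w(t)/\Gamma_\nu(k)$. Equivalently, $Y_k$ is a product of independent gamma variables with shapes $k+\nu_1,\dots,k+\nu_n$. See \cite{AS,AIS} and \cite[Section 4.7]{HKPV}. Thus $\NN(r;N)$ is a sum of independent Bernoulli variables, and we put
\[
p_k=\Prob\{Y_k\le r^2\},\qquad q_k=1-p_k .
\]
Note that $\sum_kp_k<\infty$.

Second, as $t\to\infty$ in a sector around the positive axis,
\begin{equation}\label{wAsymp}
w(t)=\frac{(2\pi)^{\frac{n-1}2}}{\sqrt n}\,t^{a_0-\frac12}e^{-nt^{1/n}}\Bigl(1+M_1t^{-1/n}+O(|t|^{-2/n})\Bigr),
\end{equation}
see Luke \cite[Section 5.7]{Lu}. Here
\[
S_1=\sum_j\nu_j,\quad S_2=\sum_j\nu_j^2,\quad a_0=\frac{2S_1+1}{2n},\quad M_1=\frac{S_2}2-\frac{S_1^2}{2n}-\frac{n^2-1}{24n}.
\]
(The value of $M_1$ can be read off by inserting \eqref{wAsymp} into \eqref{Mellin} and comparing with Stirling's series as $a\to\infty$.)

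\section{Statement of results}\label{SecResults}
Throughout the paper,
\[
x=r^{2/n},\qquad\sigma=\sqrt{x/n},\qquad\mu=-\frac{r^2w'(r^2)}{w(r^2)}.
\]
Differentiating \eqref{wAsymp} gives $\mu=x+\frac12-a_0+O(1/x)$. For the Ginibre ensemble, $\mu=x=r^2$ and $\sigma=r$. Unless stated otherwise, implied constants and the positive constants $c,C$ depend only on $n$ and the $\nu_j$. The symbol $\Ot(y)$ means $O(y\log^Cx)$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\mathsf G$ for the Barnes function.

For integers $m\ge0$ set
\[
B_m=m(m+1)\log r+m\log\frac{\sqrt{2\pi}\,w(r^2)}{\sigma}-\sum_{j=1}^n\log\frac{\mathsf G(m+\nu_j+1)}{\mathsf G(\nu_j+1)}.
\]
Set also
\begin{align*}
B_*&=-\frac n4x^2+S_1x+\Bigl(\frac n{12}-\frac{S_2}2\Bigr)\log x+\kappa,\\
\kappa&=M_1-n\zeta'(-1)-\frac{S_1}2\log2\pi+\sum_{j=1}^n\log\mathsf G(\nu_j+1).
\end{align*}

\subsection{The distribution of the number of points in a disk}
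For $\theta\in\R$ define
\begin{align*}
\Lambda(\theta)&=\int_\R\Bigl(\log\bigl(\Phi(u)+e^\theta\Phi(-u)\bigr)-\theta\one_{u<0}\Bigr)du,\\
\Psi(\theta)&=\frac16\int_\R\frac{(e^\theta-1)(u^2+2)\phi(u)}{\Phi(u)+e^\theta\Phi(-u)}\,du.
\end{align*}
The derivative $\Lambda'$ is an increasing bijection of $\R$ (Proposition \ref{PropK}). Let
\[
\Eu(\tau)=-\sum_{j=1}^\infty\log(1-e^{-j\tau}),\qquad
\mathcal C(\alpha)=\Eu(n|\log\alpha|)-\frac{\pi^2}{12n}\,\frac{\alpha+1}{|\alpha-1|}-\frac12\log\frac{n|\alpha-1|}{2\pi},
\]
for $\tau>0$ and $\alpha\ge0$, with $\Eu(\infty)=0$ and $\mathcal C(1)=0$. The classical expansion $\Eu(\tau)=\frac{\pi^2}{6\tau}+\frac12\log\frac\tau{2\pi}+O(\tau)$ as $\tau\to0$ shows that
\begin{equation}\label{Csmall}
\mathcal C(\alpha)=O(|\alpha-1|),\qquad\alpha\to1.
\end{equation}

\begin{thm}\label{ThmMain}
Put $s=(m+\frac12-\mu)/\sigma$, and define $\theta$ by $\Lambda'(\theta)=s$. As $r\to\infty$, uniformly in all integers $m\ge0$,
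\begin{equation}\label{Main}
\begin{split}
\log\Prob\{\NN(r)=m\}={}&\sigma\bigl(\Lambda(\theta)-\theta s\bigr)+\frac{\Psi(\theta)}n-\frac12\log\bigl(2\pi\sigma\Lambda''(\theta)\bigr)\\
&+\sgn(s)\Bigl(B_m-B_*+\frac{\sigma s^3}6-\frac{s^4+6s^2}{24n}\Bigr)\\
&+\mathcal C\Bigl(\frac mx\Bigr)+\Ot(x^{-1/4}).
\end{split}
\end{equation}
The same formula holds for $\NN(r;N)$, uniformly in $N\ge\max(m,x)+2\sigma\log^2x$.
\end{thm}

\noindent{\bf Remarks.}\\
(a) The remainder does not depend on $m$. By summation, \eqref{Main} therefore gives the probability of every event defined by $\NN(r)$ with relative error $\Ot(x^{-1/4})$.\\
(b) For bounded $s$ the last two lines of \eqref{Main} tend to zero. The first line is then a local form of the precise deviations in \cite{FL}.

\subsection{The hole probabilities}
With $u_+=\max(u,0)$, let
\[
f_0(u)=\log\Phi(-u)+\frac{u_+^2}2,\qquad
f_1(u)=\frac16\Bigl(\frac{(u^2+2)\phi(u)}{\Phi(-u)}-u_+^3-3u_+\Bigr),
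\]
and define two absolute constants,
\[
\beta_0=\int_0^\infty\log\frac{u\,\Phi(u)\Phi(-u)}{\phi(u)}\,du,\qquad\beta_1=\int_\R f_1(u)\,du .
\]

\begin{thm}\label{ThmHole}
\textbf{(A)} As $r\to\infty$, uniformly in $1\le N\le\infty$,
\[
\log\Prob\{\NN(r;N)=0\}=B_{\min(N,\lfloor\mu\rfloor)}+\int_{(\mu-N-\frac12)/\sigma}^{(\mu-\frac12)/\sigma}\Bigl(\sigma f_0(u)-\frac{f_1(u)}n\Bigr)du+O(x^{-1/2}).
\]
\textbf{(B)} For the infinite ensemble,
\begin{align*}
\log\Prob\{\NN(r)=0\}={}&-\frac n4x^2-\frac12x\log x+\Bigl(1+S_1-\frac12\log(2\pi n)\Bigr)x+\beta_0\sqrt{\frac xn}\\
&+\Bigl(\frac n{12}+\frac{a_0-S_2}2\Bigr)\log x+\kappa+\frac{a_0}2\log(2\pi n)+\frac{1-\beta_1}n+O(x^{-1/2}).
\end{align*}
\end{thm}

\noindent{\bf Remarks.}\\
(a) Part (A) joins the two cases of \cite{AS}, namely $N$ fixed and $N=\infty$.\\
(b) If $\nu_j=\nu_1+(j-1)/n$, then Gauss's multiplication formula turns $w$ into a Mittag-Leffler weight. In this case, which includes $n=1$, an expansion down to the constant term is due to Charlier \cite{Ch}, with remainder $O(x^{-1/12})$.\\
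(c) If all $\nu_j$ vanish, the coefficient of $\log x$ is $\frac n{12}+\frac1{4n}$. For $n=1$ this is the value $\frac13$ of \cite{Ch,No}.

\subsection{Overcrowding and undercrowding}
Away from the mean the answer is simpler.

\begin{thm}\label{ThmOver}
\textbf{(A)} Let $\Delta=|m+\frac12-\mu|$. As $r\to\infty$, uniformly in $m\ge0$ with $\Delta\ge x^{2/3}$,
\begin{align*}
\log\Prob\{\NN(r)=m\}={}&\sgn(m-\mu)\Bigl(B_m-B_*+\frac{\beta_1}n\Bigr)-\Delta\log\frac{\sqrt{2\pi}\,\Delta}{e\sigma}+\beta_0\sigma\\
&+\frac{\sigma^2}\Delta+\Eu\Bigl(n\Bigl|\log\frac mx\Bigr|\Bigr)+\Ot\Bigl(x^{-1/2}+\frac{x^2}{\Delta^3}\Bigr).
\end{align*}
The same formula holds for $\log\Prob\{\NN(r)\ge m\}$ if $m>\mu$, and for $\log\Prob\{\NN(r)\le m\}$ if $m<\mu$.

\noindent\textbf{(B)} As $m\to\infty$, uniformly for $r$ in a compact subset of $(0,\infty)$,
\[
\Prob\{\NN(r)\ge m\}=\mathcal A(r)\,\frac{m^\mu\,r^{m(m+1)}\,w(r^2)^m}{m!\,\prod_{k=1}^m\Gamma_\nu(k)}\Bigl(1+O\Bigl(\frac1m\Bigr)\Bigr),
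\]
where $\mathcal A(r)$ is the convergent product
\[
\mathcal A(r)=\prod_{k=1}^\infty\frac{k\,p_k\,\Gamma_\nu(k)}{r^{2k}w(r^2)}\Bigl(1+\frac1k\Bigr)^{-\mu}.
\]
The same formula holds for $\Prob\{\NN(r)=m\}$.
\end{thm}

\noindent{\bf Remarks.}\\
(a) For $n=1$ and a fixed ratio $m/x$, the term $\Eu$ is the one found by Kopelevitch \cite{Ko}.\\
(b) If all $\nu_j$ vanish, part (B) continues the second relation in \eqref{AS} as
\begin{align*}
&-\frac n2m^2\log m+\Bigl(\frac{3n}4+\log r\Bigr)m^2-m\log m+\Bigl(1+\log\frac{r\,w(r^2)}{(2\pi)^{n/2}}\Bigr)m\\
&\qquad+\Bigl(\mu+\frac n{12}-\frac12\Bigr)\log m+\log\frac{\mathcal A(r)}{\sqrt{2\pi}}-n\zeta'(-1)+O\Bigl(\frac1m\Bigr).
\end{align*}

\section{Estimates for the distribution of the moduli}\label{SecModuli}
From now on $r$ is large, except in Section \ref{SecFixed}. Put
\[
\eps=\frac1{n\sigma}=\frac\sigma x,\qquad u_k=\frac{k-\mu}\sigma,\qquad b(a)=\log\frac{\sqrt{2\pi}\,r^{2a}w(r^2)}{\sigma\,\Gamma_\nu(a)} .
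\]
The function $b$ is concave on $(0,\infty)$, and $B_m=\sum_{k=1}^mb(k)$.

As $u\to+\infty$ we have $\phi(u)/\Phi(-u)=u+u^{-1}-2u^{-3}+O(u^{-5})$, and this expansion may be differentiated. Hence $f_0$ is $C^1$, $f_1$ is continuous, both are smooth away from $0$, and
\begin{equation}\label{fBounds}
f_0'=O\bigl((1+|u|)^{-1}\bigr),\qquad f_0''=O\bigl((1+|u|)^{-2}\bigr),\qquad f_1,\,f_1'=O\bigl((1+|u|)^{-3}\bigr).
\end{equation}
Let $F_i(t)=\int_{-\infty}^tf_i(u)\,du$. Since $f_0(u)=-\log(\sqrt{2\pi}\,u)-u^{-2}+O(u^{-4})$ for $u\ge1$, we have for $t\ge1$
\begin{equation}\label{FAsymp}
\begin{gathered}
F_0(t)=-t\log\frac{\sqrt{2\pi}\,t}e+\beta_0+\frac1t+O(t^{-3}),\\
F_1(t)=\beta_1+O(t^{-2}),\qquad F_0(-t),\,F_1(-t)=O(e^{-t}).
\end{gathered}
\end{equation}

\subsection{An expansion with summable error}
Let $V(y)=-\log w(e^y)$ and $y_0=\log r^2$, so that $\mu=V'(y_0)$. The density of $\log Y_1$ is proportional to $e^{y-V(y)}$ and is a convolution of log-concave densities. Therefore $V$ is convex, and
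\[
D(v)=V(y_0+v/\sigma)-V(y_0)-\mu v/\sigma
\]
is convex and nonnegative. The substitution $t=r^2e^{v/\sigma}$ gives, for every $r>0$,
\begin{equation}\label{pqExact}
p_k=\frac{e^{b(k)}}{\sqrt{2\pi}}\int_{-\infty}^0e^{u_kv-D(v)}dv,\qquad
q_k=\frac{e^{b(k)}}{\sqrt{2\pi}}\int_0^\infty e^{u_kv-D(v)}dv .
\end{equation}

\begin{prop}\label{PropD}
For all real $v$,
\begin{equation}\label{DExp}
e^{-D(v)}=e^{-v^2/2}\Bigl(1-\frac{\eps v^3}6\Bigr)+O\bigl(\sigma^{-2}v^2e^{-|v|/4}\bigr).
\end{equation}
The function $\ell(u)=b(\mu+\sigma u)+\frac{u^2}2-\frac\eps6(u^3+3u)$ satisfies
\begin{equation}\label{ell}
\ell(0)=O(\sigma^{-2}),\qquad\ell'(u)=O\bigl(\sigma^{-2}(1+|u|^3)\bigr)\quad\text{for }|\eps u|\le\tfrac12 .
\end{equation}
Moreover,
\begin{equation}\label{bTail}
e^{b(k)}\le x^{-|u_k|/3}\quad\text{if }|u_k|\ge\log x .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{wAsymp} and Cauchy's estimates, $V^{(i)}(y)=n^{1-i}e^{y/n}+O(e^{-y/n})$ for $i=2,3,4$ as $y\to\infty$. Hence
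\[
D(v)=\frac{v^2}2+\frac{\eps v^3}6+O\bigl(\sigma^{-2}(v^2+v^4)\bigr),\qquad|v|\le\sigma .
\]
This proves \eqref{DExp} for $|v|\le\sigma^{1/3}$. By convexity it also gives $D(v)\ge|v|/3$ for all $|v|\ge1$. So for $|v|>\sigma^{1/3}$ the left side and the main term of \eqref{DExp} are both $O(e^{-|v|/3})=O(\sigma^{-2}e^{-|v|/4})$.

By \eqref{Mellin} and \eqref{DExp}, $e^{-b(\mu)}=(2\pi)^{-1/2}\int_\R e^{-D(v)}dv=1+O(\sigma^{-2})$. This is the bound on $\ell(0)$. Next, $b'(a)=n\log x-\sum_j\psi(a+\nu_j)$, where the digamma function satisfies $\psi(z)=\log(z-\frac12)+O(z^{-2})$. Each $\mu+\nu_j-\frac12-x$ is bounded, and their sum over $j$ is $-\frac12+O(1/x)$. Thus for $|\eps u|\le\frac12$,
\begin{align*}
\sigma b'(\mu+\sigma u)&=-\frac{\log(1+\eps u)}\eps+\frac\eps{2(1+\eps u)}+O(\sigma^{-3})\\
&=-u+\frac\eps2(u^2+1)+O\bigl(\sigma^{-2}(1+|u|^3)\bigr),
\end{align*}
which proves \eqref{ell}. In particular $b(\mu)=o(1)$ and $b(\mu\pm\sigma\log x)=-\frac12\log^2x+o(1)$. Concavity of $b$ now gives \eqref{bTail}.
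\end{proof}

\begin{prop}\label{Proppq}
Uniformly in $k\ge1$,
\begin{align*}
\log p_k&=b(k)\one_{k>\mu}+f_0(u_k)+\eps f_1(u_k)+O\bigl(\sigma^{-2}(1+u_k^2)^{-1}\bigr),\\
\log q_k&=b(k)\one_{k\le\mu}+f_0(-u_k)-\eps f_1(-u_k)+O\bigl(\sigma^{-2}(1+u_k^2)^{-1}\bigr).
\end{align*}
\end{prop}
\begin{proof}
Write $u=u_k$. For $u\ge0$ a Gaussian integration gives
\[
\frac1{\sqrt{2\pi}}\int_{-\infty}^0e^{uv-v^2/2}\Bigl(1-\frac{\eps v^3}6\Bigr)dv=e^{f_0(u)}\bigl(1+\eps f_1(u)\bigr).
\]
The remainder in \eqref{DExp} contributes $O(\sigma^{-2}(1+u)^{-3})$ to the first integral in \eqref{pqExact}, while $e^{f_0(u)}\asymp(1+u)^{-1}$. With \eqref{fBounds}, this proves the formula for $p_k$ when $k>\mu$. Changing the signs of $u$, $v$ and $\eps$ proves the formula for $q_k$ when $k\le\mu$.

It remains to pass to complements. Let $-\log x\le u\le0$. The formula just proved reads
\[
\log q_k=\ell(u)+\log\Phi(u)-\frac\eps6\,\frac{(u^2+2)\phi(u)}{\Phi(u)}+O(\sigma^{-2}).
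\]
By \eqref{ell}, it follows that
\[
p_k=1-q_k=\Phi(-u)+\frac\eps6(u^2+2)\phi(u)+O\bigl(\sigma^{-2}(1+u^6)\phi(u)\bigr).
\]
Since $\Phi(-u)\ge\frac12$, taking logarithms gives the claim for $p_k$. If $u<-\log x$, then $q_k\le e^{b(k)}\le x^{-|u|/3}$, so each of $\log p_k$, $f_0(u)$ and $f_1(u)$ is $O(\sigma^{-2}u^{-2})$. The case of $q_k$ with $k>\mu$ follows by the same change of signs.
\end{proof}

\subsection{Summation}
Let $s_i=(i+\frac12-\mu)/\sigma$, so that $u_k$ is the midpoint of $[s_{k-1},s_k]$. We use the midpoint rule in the form
\begin{equation}\label{Midpoint}
\Bigl|\sum_{i<k\le j}f(u_k)-\sigma\int_{s_i}^{s_j}f\Bigr|\le\min\Bigl\{\int_{s_i}^{s_j}|f'|,\ \frac1\sigma\int_{s_i}^{s_j}|f''|\Bigr\}.
\end{equation}
The first bound requires $f$, and the second $f'$, to be absolutely continuous.

\begin{prop}\label{PropSums}
We have $B_{\lfloor\mu\rfloor}=B_*+O(1/x)$. Uniformly in $m\ge0$, with $s=s_m$ and $m'=\min(m,\lfloor\mu\rfloor)$,
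\begin{align}
\sum_{k\le m}\log p_k&=B_m-B_{m'}+\sigma F_0(s)+\frac{F_1(s)}n+O(\sigma^{-1}),\label{Sump}\\
\sum_{k>m}\log q_k&=B_{\lfloor\mu\rfloor}-B_{m'}+\sigma F_0(-s)-\frac{F_1(-s)}n+O(\sigma^{-1}).\label{Sumq}
\end{align}
\end{prop}
\begin{proof}
The errors in Proposition \ref{Proppq} add up, over all $k$, to $O(\sigma^{-1})$. Apply the second bound in \eqref{Midpoint} to $f_0$, and the first to $\eps f_1$. By \eqref{fBounds} both errors are $O(\sigma^{-1})$. The values $F_i(s_0)$ are exponentially small in $\sigma$. This proves \eqref{Sump} and \eqref{Sumq}.

For $m=\lfloor\mu\rfloor=x+O(1)$, formula \eqref{wAsymp} gives
\[
B_m=\Bigl(\frac{nm^2}2+S_1m\Bigr)\log x+\frac{nm}2\log2\pi-nmx+M_1-\sum_j\log\frac{\mathsf G(m+\nu_j+1)}{\mathsf G(\nu_j+1)}+O\Bigl(\frac1x\Bigr).
\]
The standard expansion \cite[\S5.17]{DLMF}
\[
\log\mathsf G(z+1)=\Bigl(\frac{z^2}2-\frac1{12}\Bigr)\log z-\frac{3z^2}4+\frac z2\log2\pi+\zeta'(-1)+O(z^{-2})
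\]
becomes, for $z=x+O(1)$,
\[
\log\mathsf G(z+1)=\Bigl(\frac{z^2}2-\frac1{12}\Bigr)\log x+\frac{x^2}4-zx+\frac z2\log2\pi+\zeta'(-1)+O\Bigl(\frac1x\Bigr).
\]
When we insert $z=m+\nu_j$, all terms containing $m$ cancel and $B_*$ remains.
\end{proof}

\subsection{The logarithmic odds}
Put $h_k=\log(q_k/p_k)$ and $\delta_k=h_{k+1}-h_k$, and let
\[
H(u)=\log\frac{\Phi(u)}{\Phi(-u)},\qquad H_1(u)=\frac{u^2+2}6\,H'(u).
\]
The function $H$ is odd and $H'(u)\asymp1+|u|$. For $|u|\ge1$ we have $H'(u)=|u|+O(1/|u|)$ and $H''(u)=\sgn u+O(u^{-2})$. Consequently, for all real $u$ and $v$,
\begin{equation}\label{HBounds}
H''(u)=O(1),\quad H_1'(u)=\tfrac12u|u|+O(1),\quad|H(u)-H(v)|\ge c(1+|v|)|u-v| .
\end{equation}

\begin{prop}\label{Proph}
Uniformly in $k\ge1$,
\begin{gather}
h_k=H(u_k)-\eps H_1(u_k)-\sgn(u_k)\,\ell(u_k)+O(\sigma^{-2}),\label{hInner}\\
\delta_k=\Bigl|\sum_{j=1}^n\log\frac{k+\nu_j}x\Bigr|+O\Bigl(\frac1{|k-\mu|}\Bigr)\qquad\text{if }|u_k|\ge2,\label{hOuter}\\
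\delta_k\ge c\min\Bigl\{1,\frac{1+|u_k|}\sigma\Bigr\}.\label{hLower}
\end{gather}
\end{prop}
\begin{proof}
Subtracting the two formulas of Proposition \ref{Proppq} gives \eqref{hInner}. The same formulas, with \eqref{fBounds} and the identity $b(k)-b(k+1)=\sum_j\log((k+\nu_j)/x)$, give \eqref{hOuter}. In \eqref{hOuter} the main term is at least $c\min\{1,|u_k|/\sigma\}$, and the error is at most $C/(\sigma|u_k|)$. So \eqref{hLower} holds when $|u_k|$ exceeds a large constant. For bounded $u_k$, \eqref{hInner} and \eqref{ell} give $\delta_k=H'(u_k)/\sigma+O(\sigma^{-2})$, and \eqref{hLower} holds again.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}
Summing over the possible values $A$ of the set $\{k:Y_k\le r^2\}$, we obtain
\begin{equation}\label{Factor}
\Prob\{\NN(r)=m\}=\Pi_mZ_m,
\end{equation}
where
\[
\Pi_m=\prod_{k\le m}p_k\prod_{k>m}q_k,\qquad Z_m=\sum_{|A|=m}\exp\Bigl(\sum_{k\le m}h_k-\sum_{k\in A}h_k\Bigr).
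\]
Proposition \ref{PropSums} gives, uniformly in $m$,
\begin{equation}\label{Pi}
\log\Pi_m=\sgn(s)(B_m-B_*)+\sigma\bigl(F_0(s)+F_0(-s)\bigr)+\frac{F_1(s)-F_1(-s)}n+O(\sigma^{-1}).
\end{equation}
It remains to estimate $Z_m$.

\subsection{Localization}
Put
\[
\omega=\max\Bigl\{1,\frac\sigma{1+|s|}\Bigr\},\qquad L=\lceil\omega\log^2x\rceil,\qquad W=\{k\ge1:\ m-L<k\le m+L\}.
\]
Let $Z_m^W$ be the part of $Z_m$ coming from sets $A$ that agree with $\{1,\dots,m\}$ outside $W$.

\begin{prop}\label{PropLocal}
Uniformly in $m\ge0$, we have $Z_m^W=Z_m(1+O(x^{-10}))$.
\end{prop}
\begin{proof}
Let $j\le m<k$. On the sets with $k\in A$ and $j\notin A$, replacing $k$ by $j$ is injective and multiplies the weight by $e^{h_k-h_j}$. Hence
\begin{equation}\label{Swap}
\text{the sets with $k\in A$ and $j\notin A$ contribute at most $e^{h_j-h_k}Z_m$ to $Z_m$.}
\end{equation}
In any interval of integers containing $m$, at least one third of the indices $i$ satisfy $|i-\mu|\ge\frac12|m-\mu|$. For these indices \eqref{hLower} gives $\delta_i\ge c/\omega$, and all other $\delta_i$ are positive. Therefore $h_k-h_j\ge c(k-j)/\omega$.

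Every set omitted from $Z_m^W$ has a pair $(j,k)$ as in \eqref{Swap} with $k-j>L$. There are at most $i$ pairs with $k-j=i$. Thus
\[
0\le1-\frac{Z_m^W}{Z_m}\le\sum_{i>L}i\,e^{-ci/\omega}=O(x^{-10}).\qedhere
\]
\end{proof}

\subsection{Far from the mean}
Recall that $\Delta=\sigma|s|$.

\begin{prop}\label{PropOuter}
Uniformly in $m\ge0$ with $\Delta\ge x^{2/3}$,
\[
\log Z_m=\Eu(\tau)+\Ot\bigl(x^{-1/2}+x^2\Delta^{-3}\bigr),\qquad\tau=n|\log(m/x)| .
\]
\end{prop}
\begin{proof}
Write $A=\{m+1-i+\lambda_i:1\le i\le m\}$, where $\lambda$ is a partition. Then
\begin{equation}\label{Partitions}
Z_m^W=\sum_\lambda\exp\Bigl(-\sum_{i}\sum_{j=1}^{\lambda_i}\delta_{m-i+j}\Bigr).
\end{equation}
Here $\lambda$ has at most $\min(m,L)$ parts, each at most $L$, and only indices in $W$ occur. Recall Euler's identity $\sum_\lambda e^{-t|\lambda|}=e^{\Eu(t)}$, where the sum is over all partitions.

In the present range $\omega\asymp1+x/\Delta$, so $L=\Ot(x^{1/3})$. Suppose first that $m<\sqrt x$. Then \eqref{hOuter} gives $\delta_k\ge\frac12\log x-C$ on $W$. Hence $0\le\log Z_m^W\le\Eu(\frac12\log x-C)=O(x^{-1/2})$. Also $\Eu(\tau)=O(x^{-1/2})$, and the claim follows from Proposition \ref{PropLocal}.

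Now let $m\ge\sqrt x$. Then $L\le\frac13\min(m,\Delta)$, and \eqref{hOuter} gives
\[
|\delta_k-\tau|\le\eta:=C\Bigl(\frac Lm+\frac1\Delta\Bigr),\qquad k\in W.
\]
We also have $\tau\ge c/\omega$. If $\Delta\le x/2$, then $m\asymp x$, so $\omega\eta=\Ot(x/\Delta^2)$ and $\omega^2\eta=\Ot(x^2/\Delta^3)$. If $\Delta>x/2$, then $\omega=O(1)$ and $\eta=\Ot(x^{-1/2})$. In both cases $\eta\le\tau/2$ for large $x$.

Under the probability measure on all partitions proportional to $e^{-t|\lambda|}$, a part equal to $i$ is present with probability $e^{-it}$. This measure is invariant under conjugation. So for $t\ge\tau$, the probability that $\lambda$ does not fit in the $L\times L$ square is at most $2\sum_{i>L}e^{-it}=O(x^{-10})$. It follows from \eqref{Partitions} that
\[
\Eu(\tau+\eta)-O(x^{-10})\le\log Z_m^W\le\Eu(\tau-\eta).
\]
Since $|\Eu'(t)|\le Ct^{-2}$ for all $t>0$, both bounds equal $\Eu(\tau)+O(\omega^2\eta+x^{-10})$. Proposition \ref{PropLocal} completes the proof.
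\end{proof}

\subsection{The scaling functions}
For $\theta\in\R$ and $s=\Lambda'(\theta)$, put $\chi(u)=(1+e^{H(u)-\theta})^{-1}$. Differentiating the definition of $\Lambda$ gives
\begin{equation}\label{chi}
\int_\R\bigl(\chi(u)-\one_{u<s}\bigr)du=0,\qquad\int_\R\chi(u)\bigl(1-\chi(u)\bigr)du=\Lambda''(\theta).
\end{equation}
Define
\begin{align*}
K_0(s)&=\int_{-\infty}^s\log\bigl(1+e^{H(u)-\theta}\bigr)du+\int_s^\infty\log\bigl(1+e^{\theta-H(u)}\bigr)du,\\
K_1(s)&=\int_\R\bigl(\chi(u)-\one_{u<s}\bigr)\bigl(H_1(u)-H_1(s)\bigr)du .
\end{align*}

\begin{prop}\label{PropK}
The function $\Lambda'$ is an increasing bijection of $\R$. We have $H(s)-\theta=O(1)$ and $\Lambda''(\theta)\ge c/(1+|s|)$. As $|s|\to\infty$,
\[
K_0(s)=\frac{\pi^2}{6|s|}+O(|s|^{-3}),\quad K_1(s)=\frac{\pi^2}{12}\sgn s+O(s^{-2}),\quad\Lambda''(\theta)=\frac1{|s|}+O(s^{-2}).
\]
\end{prop}
\begin{proof}
Let $T$ be a logistic variable, so that $\Prob\{T>t\}=(1+e^t)^{-1}$. It is symmetric, $\E T^2=\pi^2/3$, and $\E(T+t)_+=\log(1+e^t)$. Put $\Xi=H^{-1}(\theta+T)$. Then $\chi(u)=\Prob\{\Xi>u\}$, and Fubini's theorem gives $s=\E\,\Xi$ and
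\[
K_0(s)=\E\int_s^\Xi\bigl(H(\Xi)-H(u)\bigr)du,\qquad K_1(s)=\E\int_s^\Xi\bigl(H_1(u)-H_1(s)\bigr)du .
\]
Also $\Lambda''(\theta)=\E[1/H'(\Xi)]>0$.

Let $s_*=H^{-1}(\theta)$ and $\rho_*=1+|s_*|$. By \eqref{HBounds} we have $|\Xi-s_*|\le C|T|/\rho_*$. Taylor's formula then gives
\[
\Xi-s_*=\frac T{H'(s_*)}+O\bigl(T^2\rho_*^{-3}\bigr).
\]
Hence $s=s_*+O(\rho_*^{-3})$. This shows that $\Lambda'$ is onto and that $H(s)-\theta=O(1)$. Jensen's inequality gives $\Lambda''(\theta)\ge1/\E H'(\Xi)\ge c/(1+|s|)$.

For large $|s|$ we obtain $\E(\Xi-s)^2=\pi^2/(3s^2)+O(s^{-4})$, and $\E|\Xi-s|^i=O(|s|^{-i})$ for $i\le4$. By \eqref{HBounds},
\begin{align*}
K_0(s)&=\tfrac12H'(s)\,\E(\Xi-s)^2+O(|s|^{-3}),\\
K_1(s)&=\tfrac14s|s|\,\E(\Xi-s)^2+O(s^{-2}).
\end{align*}
Finally, $H'\ge c$ and $H''=O(1)$ imply $|1/H'(\Xi)-1/H'(s_*)|\le C|T|\rho_*^{-2}$. The three expansions follow.
\end{proof}

\subsection{Near the mean}
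We need the following standard form of the local limit theorem.

\begin{prop}\label{PropLLT}
Let $S$ be a finite sum of independent Bernoulli variables, with variance $v\ge1$. For an integer $j$ put $d=j-\E S$. Then, with an absolute implied constant,
\[
\Prob\{S=j\}=(2\pi v)^{-1/2}\Bigl(1+O\Bigl(\frac{1+d^2}v\Bigr)\Bigr).
\]
\end{prop}
\begin{proof}
Let $\gamma(t)=\E e^{it(S-j)}$, and let $v_k$ be the variances of the summands. Then $|\gamma(t)|^2=\prod_k(1-4v_k\sin^2\frac t2)$, so $|\gamma(t)|\le e^{-2vt^2/\pi^2}$ on $[-\pi,\pi]$. For $|t|\le1$, expanding each factor gives $\log|\gamma(t)|=-vt^2/2+O(vt^4)$ and $\arg\gamma(t)=-d\,t+O(v|t|^3)$. Hence
\[
\operatorname{Re}\gamma(t)=e^{-vt^2/2}+O\bigl((vt^4+d^2t^2+v^2t^6)\,e^{-2vt^2/\pi^2}\bigr),\qquad|t|\le\pi .
\]
Integrate over $[-\pi,\pi]$ and divide by $2\pi$.
\end{proof}

\begin{prop}\label{PropInner}
Uniformly for $|s|\le\sqrt\sigma$,
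\[
\log Z_m=\sigma K_0(s)+\frac{K_1(s)}n-\frac12\log\bigl(2\pi\sigma\Lambda''(\theta)\bigr)+\Ot\Bigl(\frac{1+|s|}\sigma\Bigr).
\]
\end{prop}
\begin{proof}
Put $\rho=1+|s|$, so that $\omega=\sigma/\rho$. The set $W$ has $2L=\Ot(\omega)$ elements. The corresponding points $u_k$ lie in $U=[s-L/\sigma,s+L/\sigma]$, an interval of length $\Ot(1/\rho)$. On $U$ we have $H'=\Ot(\rho)$, $H_1'=\Ot(\rho^2)$ and $\ell'=\Ot(\rho^3\sigma^{-2})$. As $\ell(0)=O(\sigma^{-2})$, the function $\sgn(u)\ell(u)$ varies by $\Ot(\omega^{-2})$ on $U$. By \eqref{hInner} there is therefore a number $h_*$ such that, for $k\in W$,
\begin{equation}\label{gk}
g_k:=h_k-h_*=H(u_k)-\theta-\eps\bigl(H_1(u_k)-H_1(s)\bigr)+\Ot(\omega^{-2}).
\end{equation}
The term containing $\eps$ is $\Ot(\omega^{-1})$.

Let $S$ be a sum of independent Bernoulli variables with means $(1+e^{g_k})^{-1}$, $k\in W$. Subtracting $h_*$ from every $h_k$ does not change $Z_m^W$, so
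\begin{equation}\label{Tilt}
Z_m^W=\Prob\{S=L\}\prod_{k\in W,\,k\le m}(1+e^{g_k})\prod_{k\in W,\,k>m}(1+e^{-g_k}).
\end{equation}
By \eqref{gk} and Taylor's formula, the logarithm of the $k$th factor is
\[
\log\bigl(1+e^{\pm(H(u_k)-\theta)}\bigr)+\eps\bigl(\chi(u_k)-\one_{u_k<s}\bigr)\bigl(H_1(u_k)-H_1(s)\bigr)+\Ot(\omega^{-2}),
\]
with the upper sign for $k\le m$. Apply \eqref{Midpoint} on each half of $U$. As a function of $u$, the first term has second derivative $\Ot(\rho^2)$, and the second term has first derivative $\Ot(\eps\rho^2)$. So both errors are $\Ot(\rho/\sigma)=\Ot(\omega^{-1})$.

By \eqref{HBounds} and Proposition \ref{PropK},
\[
\sgn(u-s)\bigl(H(u)-\theta\bigr)\ge c\rho|u-s|-C,
\]
and $\rho|u-s|\ge\log^2x$ outside $U$. Extending the integrals from $U$ to $\R$ thus costs $O(x^{-10})$. The logarithm of the two products in \eqref{Tilt} is therefore $\sigma K_0(s)+K_1(s)/n+\Ot(\omega^{-1})$.

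Next, $(1+e^{g_k})^{-1}=\chi(u_k)+\Ot(\omega^{-1})$. The functions $\chi$ and $\chi(1-\chi)$ have total variation at most $1$. Hence \eqref{Midpoint} and \eqref{chi} give
\[
\E S=L+\Ot(1),\qquad\operatorname{Var}S=\sigma\Lambda''(\theta)+\Ot(1).
\]
Since $\sigma\Lambda''(\theta)\ge c\omega$ and $\omega\ge\frac12\sqrt\sigma$, Proposition \ref{PropLLT} yields
\[
\Prob\{S=L\}=\bigl(2\pi\sigma\Lambda''(\theta)\bigr)^{-1/2}\bigl(1+\Ot(\omega^{-1})\bigr).
\]
Insert this into \eqref{Tilt} and use Proposition \ref{PropLocal}.
\end{proof}

\subsection{Completion of the proof}
We claim that, uniformly in $m\ge0$,
\begin{equation}\label{ZUniform}
\log Z_m=\sigma K_0(s)+\frac{K_1(s)}n-\frac12\log\bigl(2\pi\sigma\Lambda''(\theta)\bigr)+\mathcal C(\alpha)+\Ot(\sigma^{-1/2}),\quad\alpha=\frac mx.
\end{equation}
If $|s|\le\sqrt\sigma$, then $\alpha-1=O(\sigma^{-1/2})$, and the claim follows from Proposition \ref{PropInner} and \eqref{Csmall}.

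If $|s|>\sqrt\sigma$, then $\Delta>\sigma^{3/2}$ and $s/\sigma=n(\alpha-1)(1+O(1/\Delta))$. By Proposition \ref{PropK}, the first three terms on the right of \eqref{ZUniform} add up to
\[
\frac{\pi^2}{6n|\alpha-1|}+\frac{\pi^2}{12n}\sgn(\alpha-1)+\frac12\log\frac{n|\alpha-1|}{2\pi}+O(\sigma^{-1/2}).
\]
This equals $\Eu(n|\log\alpha|)-\mathcal C(\alpha)+O(\sigma^{-1/2})$. Since $x^2/\Delta^3=O(\sigma^{-1/2})$, Proposition \ref{PropOuter} proves the claim.

Finally we use the identities
\begin{align*}
F_0(s)+F_0(-s)+K_0(s)&=\Lambda(\theta)-\theta s+\frac{|s|^3}6,\\
F_1(s)-F_1(-s)+K_1(s)&=\Psi(\theta)-\sgn(s)\,\frac{s^4+6s^2}{24}.
\end{align*}
To check them, write $F_i(-s)=\int_s^\infty f_i(-u)\,du$. The terms with $u_+$ in $f_0$ and $f_1$ produce the last term of each line. In the first line, the remaining integrands add up to $\log(\Phi(u)+e^\theta\Phi(-u))-\theta\one_{u<s}$. In the second line, \eqref{chi} allows us to drop $H_1(s)$ from $K_1$. The remaining integrands then add up to
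\[
\frac{(u^2+2)\phi(u)}6\Bigl(\frac{\chi(u)}{\Phi(-u)}-\frac{1-\chi(u)}{\Phi(u)}\Bigr),
\]
which is the integrand of $\Psi(\theta)$. Adding \eqref{Pi} and \eqref{ZUniform} now gives \eqref{Main}.

If $N\ge\max(m,x)+2\sigma\log^2x$, then $N\ge m+L$, and so
\[
\Pi_mZ_m^W\le\Prob\{\NN(r;N)=m\}\prod_{k>N}q_k\le\Pi_mZ_m .
\]
By Proposition \ref{Proppq} and \eqref{bTail}, $\prod_{k>N}q_k=1-O(x^{-10})$. The statement for finite $N$ follows from Proposition \ref{PropLocal}. \qed

\section{Proof of Theorem \ref{ThmHole}}
We have $\Prob\{\NN(r;N)=0\}=\prod_{k\le N}q_k$. For $N=\infty$, part (A) is \eqref{Sumq} with $m=0$. For finite $N$, subtract from this the case $m=N$ of \eqref{Sumq}.

For part (B) put $\Delta_0=\mu-\frac12=x-a_0+O(1/x)$. By part (A), Proposition \ref{PropSums} and \eqref{FAsymp},
\[
\log\Prob\{\NN(r)=0\}=B_*-\Delta_0\log\frac{\sqrt{2\pi}\,\Delta_0}{e\sigma}+\beta_0\sigma+\frac{\sigma^2}{\Delta_0}-\frac{\beta_1}n+O(\sigma^{-1}).
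\]
Here $\sigma^2/\Delta_0=1/n+O(1/x)$ and
\[
-\Delta_0\log\frac{\sqrt{2\pi}\,\Delta_0}{e\sigma}=x-\frac{x-a_0}2\log(2\pi nx)+O\Bigl(\frac{\log x}x\Bigr).
\]
Inserting the definition of $B_*$ gives the stated expansion. \qed

\section{Proof of Theorem \ref{ThmOver}}
We first compare neighbouring values of $P_j=\Prob\{\NN(r)=j\}$. The largest element of a set of $j+1$ positive integers exceeds $j$. The least positive integer missing from a set of size $j-1$ is at most $j$. Removing the former, or adding the latter, gives
\begin{equation}\label{Ratio}
P_{j+1}\le P_j\sum_{k>j}e^{-h_k},\qquad P_{j-1}\le P_j\sum_{k\le j}e^{h_k}.
\end{equation}

\subsection{Large disks}
Insert \eqref{FAsymp}, with $t=|s|=\Delta/\sigma$, into \eqref{Pi}. This gives
\[
\log\Pi_m=\sgn(s)\Bigl(B_m-B_*+\frac{\beta_1}n\Bigr)-\Delta\log\frac{\sqrt{2\pi}\,\Delta}{e\sigma}+\beta_0\sigma+\frac{\sigma^2}\Delta+O\Bigl(\frac1\sigma+\frac\sigma{|s|^3}\Bigr),
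\]
where we used $s^{-2}\le\max(\sigma|s|^{-3},\sigma^{-2})$. The formula for $P_m$ follows from \eqref{Factor} and Proposition \ref{PropOuter}.

By Proposition \ref{Proph}, $h_{\lfloor\mu\rfloor}=O(1)$ and $\delta_k\ge c/\sigma$ for all $k$. So if $m>\mu$, the first sum in \eqref{Ratio} is $O(\sigma e^{-c\Delta/\sigma})=O(x^{-10})$ for all $j\ge m$. Summing a geometric series gives $\Prob\{\NN(r)\ge m\}=P_m(1+O(x^{-10}))$. If $m<\mu$, the second inequality in \eqref{Ratio} treats the lower tail in the same way. This proves part (A).

\subsection{Fixed disks}\label{SecFixed}
Let $r$ range over a compact subset of $(0,\infty)$, on which the constants may now depend. Since $D$ is smooth and nonnegative with $D(0)=D'(0)=0$, we have $0\le1-e^{-D(v)}\le Cv^2$ for all $v$. So \eqref{pqExact} gives, as $k\to\infty$,
\begin{equation}\label{pFixed}
p_k=\frac{r^{2k}w(r^2)}{(k-\mu)\,\Gamma_\nu(k)}\bigl(1+O(k^{-2})\bigr).
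\end{equation}
The $k$th factor of $\mathcal A(r)$ is therefore $1+O(k^{-2})$. Hence the product converges to a positive number, and
\[
\prod_{k\le m}p_k=\mathcal A(r)\,\frac{(m+1)^\mu\,r^{m(m+1)}\,w(r^2)^m}{m!\,\prod_{k\le m}\Gamma_\nu(k)}\Bigl(1+O\Bigl(\frac1m\Bigr)\Bigr).
\]
By \eqref{pFixed}, the sums $\sum_{k>m}p_k$ and $\sum_{k>m}e^{-h_k}$ decay faster than any power of $m$. Thus $\prod_{k>m}q_k=1+O(1/m)$, and \eqref{Ratio} gives $\Prob\{\NN(r)\ge m\}=P_m(1+O(1/m))$.

Formula \eqref{pFixed} also gives $e^{-\delta_k}=O(k^{-n})$. The bound \eqref{Swap} holds for every $r>0$, and it implies
\[
0\le1-\frac1{Z_m}\le\sum_{j\le m}e^{h_j}\sum_{k>m}e^{-h_k}=O(e^{-\delta_m})=O(m^{-n}).
\]
Part (B) now follows from \eqref{Factor}. \qed

\end{document}
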